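\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Julia-Carath\'eodory theorem at arbitrary boundary points]
{The Julia-Carath\'eodory theorem for slice regular functions at arbitrary boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
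Ren and Wang proved the Julia-Carath\'eodory theorem for slice regular self-mappings of the quaternionic unit ball at the boundary points $\pm1$, and left the other boundary points open. We settle this problem, for quaternions and for octonions, with no regularity assumption at the boundary. The theorem holds at every boundary point once the left difference quotient is replaced by the right one and the slice derivative by its normal component. The literal statement, with the full slice derivative, is false: it fails at no more than one point of each non-real conjugacy sphere, but a single mapping can make it fail on all these spheres. We also prove a boundary Schwarz lemma that is optimal for any prescribed finite set of initial Taylor coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a holomorphic self-mapping of the unit disc $\D\subset\CC$. By the theorems of Julia and Carath\'eodory, if $(1-|F(z)|)/(1-|z|)$ stays bounded along one sequence tending to a boundary point, then $F$ has an angular derivative there; see \cite{Abate,Sarason}. In higher dimensions only a part of the derivative survives. In Rudin's theorem for the unit ball of $\CC^n$ \cite[Section 8.5]{Rudin}, the normal component of the normal derivative converges, while its tangential components may be unbounded. Directional theorems of this kind are also known for matrix- and operator-valued Schur functions \cite{BD,BK}.

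Slice regular functions were introduced by Gentili and Struppa over the quaternions $\mathbb H$ \cite{GS1} and the octonions $\mathbb O$ \cite{GS2}; see also \cite{GSS,GP}. Their Julia theory is due to Ren and Wang \cite{RW}, who proved a quaternionic Julia lemma at every boundary point and the Julia-Carath\'eodory theorem at $\pm1$. They showed by an example that the classical formula for the angular derivative fails at non-real points, and left the theorem at those points as an open problem.

The results known to us on derivatives at a non-real point $\xi$ all need additional hypotheses. The boundary Schwarz lemma of \cite{RW}, and its sharpened and octonionic versions by Wang \cite{Wang}, assume that the function is slice regular across the whole conjugacy sphere of $\xi$. Abu-Ghanem, Alpay, Colombo, Kimsey and Sabadini \cite[Theorem 6.2]{AACKS} proved a radial analogue of Carath\'eodory's theorem under an extra condition, which holds for instance for rational functions. The aim of this article is to remove all such hypotheses.

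We first fix some notation. Throughout, $\A$ is either $\mathbb H$ or $\mathbb O$, $\B$ is its open unit ball, $\Sp=\{J\in\A:J^2=-1\}$ and $\CC_J=\mathbb R\oplus J\mathbb R$. For $z=x+iy\in\CC$ we put $z_J=x+yJ$. A point $\xi\in\partial\B$ is always written as
$$\xi=\zeta_I,\qquad \zeta\in\partial\D,\quad \im\zeta\ge0,\quad I\in\Sp,$$
where $I$ is arbitrary if $\xi=\pm1$. Its conjugacy sphere is $[\xi]=\{\zeta_J:J\in\Sp\}$. Non-tangential limits at $\xi$ are finite limits taken in the full-dimensional regions $\{q\in\B:|q-\xi|<k(1-|q|)\}$, $k>1$. For a slice regular self-mapping $f$ of $\B$ we set
$$\alpha(\xi)=\alpha_f(\xi):=\liminf_{\B\ni q\to\xi}\frac{1-|f(q)|}{1-|q|},$$
with no restriction on the approach.

\begin{thm}\label{JC}{\bf(Julia-Carath\'eodory)}
Let $f$ be a slice regular self-mapping of $\B$ and let $\xi=\zeta_I$ be any point of $\partial\B$. The following are equivalent:
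\begin{enumerate}
\item[(i)] $\alpha:=\alpha(\xi)$ is finite;
\item[(ii)] for some $\eta\in\partial\B$, the right quotient
$$Q:=(1-f\ast\bar\eta)\ast(1-q\bar\xi)^{-\ast}$$
has a non-tangential limit at $\xi$;
\item[(iii)] $f$ has a non-tangential limit $\eta=:f(\xi)\in\partial\B$ at $\xi$, and the orthogonal projection of $f'$ onto the plane $\CC_I\eta$ has a non-tangential limit at $\xi$;
\item[(iv)] $|f|$ has the non-tangential limit $1$ at $\xi$, and its Euclidean gradient $\nabla|f|$ has a non-tangential limit at $\xi$.
\end{enumerate}
When these conditions hold, we have in addition:
\begin{enumerate}
\item[(a)] $\alpha>0$, and the points $\eta$ in {\rm(ii)} and {\rm(iii)} coincide;
\item[(b)] $Q$, the projection of $f'$, and $\nabla|f|$ tend to $\alpha$, $\alpha\bar\xi\eta$, and $\alpha\xi$, respectively;
\item[(c)] $(1-|f(q)|)/(1-|q|)$ tends non-tangentially to $\alpha$;
\item[(d)] $f'(q)=o\big((1-|q|)^{-1/2}\big)$ non-tangentially, and if $\xi=\pm1$ then $f'$ itself tends to $\alpha\bar\xi\eta$;
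\item[(e)] if $\xi\ne\pm1$, all these limits persist for the wider approach
\begin{equation}\label{wide}
q=z_J,\qquad z\to\zeta\ \text{non-tangentially in }\D,\qquad |J-I|^2=o(1-|z|).
\end{equation}
\end{enumerate}
\end{thm}

For $\A=\mathbb H$ and $\xi=1$ this recovers \cite[Theorem 2]{RW}. The form of the statement is modelled on Rudin's theorem, and its restriction to the single slice $\CC_I$ is close to the results of \cite{Rudin,BD,BK}. Here neither the hypothesis nor the conclusions are confined to that slice. For quaternions, $Q$ is the boundary de Branges-Rovnyak kernel used in \cite{AACKS}. Moreover, by the computation in the proof of \cite[Theorem 4]{RW},
$$|f(q)|\,\nabla|f|(q)=f(q)\overline{f'(q)}+\big[\bar q,f(q)\overline{R_{\bar q}R_qf(q)}\,\big],$$
where $R_pf(q)=(q-p)^{-\ast}\ast(f(q)-f(p))$. Thus the Lie bracket expression of Ren and Wang always tends to $\alpha\xi$, although we shall see that its two terms may be unbounded.

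We turn to the full slice derivative. It converges as soon as $\alpha$ is finite at a second point of $[\xi]$. The error in the classical formula is then given by the gradient of $\alpha$ along that sphere.

\begin{thm}\label{sphere}{\bf(Angular derivative)}
Let $f$ be a slice regular self-mapping of $\B$ and let $\xi\in\partial\B\setminus\{\pm1\}$. Suppose that $\alpha$ is finite at two distinct points of $[\xi]$. Then $\alpha$ is a finite affine function on $[\xi]$, and both $f'$ and the left quotient $(q-\xi)^{-\ast}\ast(f(q)-f(\xi))$ have the same non-tangential limit $f'(\xi)$ at $\xi$. It is given by
\begin{equation}\label{formula}
\xi f'(\xi)=\alpha(\xi)f(\xi)-\im(\xi)\big(\nabla\alpha(\xi)\,f(\bar\xi)\big),
\end{equation}
where $\nabla\alpha$ is the gradient along $[\xi]$, and it satisfies the sharp inequality
\begin{equation}\label{twopoint}
\big|f'(\xi)-\alpha(\xi)\bar\xi f(\xi)\big|^2+\frac{|f(\xi)-f(\bar\xi)|^2}{|\xi-\bar\xi|^2}\le\alpha(\xi)\alpha(\bar\xi).
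\end{equation}
\end{thm}

Hence each non-real sphere contains at most one point at which $\alpha$ is finite and $f'$ has no non-tangential limit. Our next theorem shows that this exception does occur, and how large $f'$ can be there. When $\alpha(\xi)<\infty$ and $\eta=f(\xi)$, we write $f=f^\top+f^\perp$ by projecting each Taylor coefficient of $f$ onto $\CC_I\eta$ and onto its orthogonal complement. We call $f^\perp$ the \emph{transversal part} of $f$ at $\xi$.

\begin{thm}\label{sharp}{\bf(Exceptional points)}
\begin{enumerate}
\item[(i)] There is a slice regular self-mapping $f$ of $\B$, continuous on $\overline\B$, such that every non-real conjugacy sphere in $\partial\B$ contains a point $\xi$ with
$$\alpha(\xi)<\infty\qquad\text{and}\qquad\limsup_{r\to1^-}|f'(r\xi)|=\infty.$$
The left quotient has no non-tangential limit at these points either.
\item[(ii)] Let $\xi=\zeta_I\neq\pm1$ and $\eta\in\partial\B$, and let $g$ be slice regular on $\B$ with Taylor coefficients orthogonal to $\CC_I\eta$. Some positive multiple of $g$ is the transversal part of a slice regular self-mapping $f$ with $\alpha(\xi)<\infty$ and $f(\xi)=\eta$ if and only if $g$ is bounded and the Taylor coefficients of
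$$\big(q^2-2\re(\xi)q+1\big)^{-1}g(q)$$
are square summable.
\item[(iii)] Let $\xi\in\partial\B\setminus\{\pm1\}$, and let $\varphi(r)\to+\infty$ as $r\to1^-$, however slowly. There are slice regular self-mappings $f_1,f_2$ of $\B$, both with $\alpha(\xi)<\infty$, such that
$$\limsup_{r\to1^-}\varphi(r)(1-r)^{1/2}|f_1'(r\xi)|=\infty,$$
and such that $f_2'(r\xi)$ is unbounded although
$$\frac{1-|f_2(rp)|}{1-r}=O(\varphi(r)),\qquad\forall\ p\in[\xi].$$
\end{enumerate}
\end{thm}

By (iii), the rate in Theorem \ref{JC}(d) is optimal, and finiteness at the second point in Theorem \ref{sphere} cannot be relaxed to any rate of growth.

Finally, we give lower bounds for $\alpha$. For $\xi,\eta\in\partial\B$ put
$$\Phi_\eta=(1-f\ast\bar\eta)^{-\ast}\ast(1+f\ast\bar\eta),\qquad C_\xi(q)=1+2\sum_{n\ge1}q^n\bar\xi^{\,n}.$$
For quaternions, the ``if'' part of the following result is \cite[Theorem 1]{RW}.

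\begin{thm}\label{Julia}{\bf(Julia)}
Let $f$ be a slice regular self-mapping of $\B$, let $\xi,\eta\in\partial\B$ and let $t>0$. Then $\re\Phi_\eta\ge t\re C_\xi$ on $\B$ if and only if $\alpha(\xi)\le1/t$ and $f(\xi)=\eta$.
\end{thm}

Write $\Phi_\eta(q)=\Phi_\eta(0)+2\sum_{n\ge1}q^n\gamma_n$, and set $\gamma_0=\re\Phi_\eta(0)$ and $\gamma_{-n}=\bar\gamma_n$. For $N\ge0$, let $\alpha_N$ be the least constant such that
\begin{equation}\label{toeplitz}
\Big|\sum_{k=0}^N\xi^kx_k\Big|^2\le\alpha_N\sum_{j,k=0}^N\langle\gamma_{j-k}x_k,x_j\rangle,\qquad\forall\ x_0,\dots,x_N\in\A,
\end{equation}
where $\langle a,b\rangle=\re(a\bar b)$. It depends only on $\xi$, $\eta$ and $f(0),\dots,f^{(N)}(0)$.

\begin{thm}\label{Schwarz}{\bf(Schwarz)}
Let $f$ be a slice regular self-mapping of $\B$ with $\alpha(\xi)<\infty$ and $f(\xi)=\eta$. Then
$$\alpha_0\le\alpha_1\le\alpha_2\le\cdots\le\alpha(\xi)=\lim_{N\to\infty}\alpha_N.$$
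Each of these bounds is attained: for every $N$ there is a slice regular self-mapping $f_N$ of $\B$ with $f_N^{(k)}(0)=f^{(k)}(0)$ for $0\le k\le N$, $f_N(\xi)=\eta$ and $\alpha_{f_N}(\xi)=\alpha_N$.
\end{thm}

\begin{cor}\label{first}
In the situation of Theorem \ref{Schwarz}, put $a=f(0)\bar\eta$ and $b=f'(0)\bar\eta$. Then
$$\gamma_0=\frac{1-|f(0)|^2}{|\eta-f(0)|^2},\qquad\gamma_1=(1-a)^{-1}b(1-a)^{-1},\qquad\alpha_0=\frac1{\gamma_0}.$$
If $|f'(0)|<1-|f(0)|^2$, then
$$\alpha(\xi)\ge\alpha_1=\frac{2\big(\gamma_0-\re(\xi\gamma_1)\big)}{\gamma_0^2-|\gamma_1|^2}
\ge\frac{2}{\gamma_0+\re(\xi\gamma_1)}\ge\frac{2|\eta-f(0)|^2}{1-|f(0)|^2+|f'(0)|}.$$
\end{cor}

The last expression is already at least the bound of Osserman's type \cite{Osserman} in \cite[Theorem 4(i)]{RW}. The corollary also improves both octonionic bounds in \cite[Theorem 1.1]{Wang}, namely $|1-\langle f(0),\eta\rangle|^2/(1-|f(0)|^2)$ and, when $f(0)=0$ and $\eta=\xi$, $2/(1+\re f'(0))$. For quaternionic functions that are regular across $[\xi]$, a sharp improvement of the Osserman type bound was derived from Julia's lemma in \cite[Section 6]{Wang}. The inequality $\alpha\ge\alpha_1$ with $\xi=\eta=1$ and $f(0)=0$ is a step in the proof of \cite[Theorem 6]{RW}. What Theorem \ref{Schwarz} adds to these is the optimal bound of every order, for both algebras and without boundary regularity.

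The paper is organized as follows. Section \ref{Prelim} collects the tools we need. Theorems \ref{JC}--\ref{sharp} are proved in Section \ref{Proofs}, and Theorems \ref{Julia} and \ref{Schwarz} in Section \ref{SchwarzSection}.

\section{Preliminaries}\label{Prelim}

Let $L_a$ denote left multiplication by $a\in\A$. We use the following standard facts (see \cite{Harvey}): the modulus is multiplicative, any two elements generate an associative subalgebra, and
\begin{equation}\label{algebra}
\langle ab,c\rangle=\langle b,\bar ac\rangle=\langle a,c\bar b\rangle,\qquad L_aL_{\bar b}+L_bL_{\bar a}=2\langle a,b\rangle.
\end{equation}
In particular, $L_I$ is an orthogonal complex structure for each $I\in\Sp$, and it anticommutes with $L_K$ whenever $K\perp\CC_I$.

\begin{defn}
A function $f:\B\to\A$ is \emph{slice regular}, or briefly \emph{regular}, if for each $J\in\Sp$ the function $f(x+yJ)$ is of class $C^1$ and is annihilated by $\partial_x+J\partial_y$. Equivalently \cite{GS1,GS2}, $f(q)=\sum_{n\ge0}q^na_n$ on $\B$ with $a_n\in\A$. Its \emph{slice derivative} is $f'(q)=\sum_{n\ge1} nq^{n-1}a_n$.
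\end{defn}

We work with stem functions, following \cite{GP}. Let $\A_\CC=\A\oplus i\A$ be the complexified algebra; the unit $i$ is central and does not belong to $\A$. The Hermitian inner product extending $\langle\,,\rangle$, linear in its first variable, is denoted by $(\,,)$. For $X=A+iB\in\A_\CC$ and $J\in\Sp$ we put $X_J=A+JB$, which extends the notation $z_J$. Then
\begin{equation}\label{modulus}
(wX)_J=w_JX_J\quad(w\in\CC),\qquad|X_J|^2=|X|^2+2\langle J,A\bar B\rangle.
\end{equation}
If $\nu(X):=|A|^2-|B|^2+2i\langle A,B\rangle$ is nonzero, $X$ has the inverse $X^{-1}=(\bar A+i\bar B)/\nu(X)$.

\begin{defn}
The \emph{stem} of $f(q)=\sum q^na_n$ is the holomorphic function $\cF(z)=\sum z^na_n$ from $\D$ to $\A_\CC$, so that $f(z_J)=\cF(z)_J$. If $g$ has the stem $\cG$, the \emph{regular product} $f\ast g$ and the \emph{regular reciprocal} $f^{-\ast}$ are the functions with stems $\cF\cG$ and $\cF^{-1}$.
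\end{defn}

Note that $f'$ has the stem $\cF'$ and that $|\cF(\bar z)|=|\cF(z)|$. We next pass from stems to the operators $L_X=L_A+iL_B$ on $\A_\CC$. For quaternions this amounts to the usual representation by $2\times2$ matrices, for which part (i) below is known; see for instance \cite[Lemma 2.4]{HL}. The real part of an operator is its Hermitian part.

\begin{lem}\label{operator}
Let $X=A+iB\in\A_\CC$.
\begin{enumerate}
\item[(i)] $\|L_X\|^2=\max_{J\in\Sp}|X_J|^2=|X|^2+2\big(|A|^2|B|^2-\langle A,B\rangle^2\big)^{1/2}$.
\item[(ii)] The least eigenvalue of $\re L_X$ is $\min_{J\in\Sp}\re X_J$.
\item[(iii)] If $L_X$ is invertible, then $\nu(X)\ne0$ and $L_X^{-1}=L_{X^{-1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
The second equality in (i) follows from \eqref{modulus}, since the square root equals $|\im(A\bar B)|$. For the first, we may multiply $X$ by a unimodular complex number so that $\nu(X)$ is real, that is, $A\perp B$. By \eqref{algebra}, $L_XL_X^*=|X|^2+2iL_BL_{\bar A}$, and $L_BL_{\bar A}$ is real, skew-symmetric and equal to $|A||B|$ times an isometry. Its eigenvalues are therefore $\pm i|A||B|$, which proves (i).

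For (ii), the operator $\re L_X=\re A+iL_{\im B}$ has the eigenvalues $\re A\pm|\im B|$, while $\re X_J=\re A-\langle J,B\rangle$. Part (iii) follows from $L_{\bar A+i\bar B}L_X=\nu(X)$.
\end{proof}

The norm in (i) is the Lie norm, and it is invariant under every orthogonal transformation $T$ of $\A$. Consequently,
\begin{equation}\label{invariance}
\text{if $\textstyle\sum q^na_n$ maps $\B$ into $\B$, then so does $\textstyle\sum q^n(Ta_n)$.}
\end{equation}
This applies in particular to $f\ast\bar\eta=\sum q^n(a_n\bar\eta)$ when $|\eta|=1$.

Given $I\in\Sp$, the elements $\pi_\pm=(1\mp iI)/2$ are idempotents with $\pi_+\pi_-=0$. Direct computation gives
\begin{equation}\label{idem}
w_I=w\pi_++\bar w\pi_-,\qquad(\pi_+Y+\pi_-Z)_I=Y_I\qquad(w\in\CC,\ Y,Z\in\A_\CC).
\end{equation}
The operators $\Pi_{\pm I}:=L_{\pi_\pm}$ are complementary orthogonal projections. We have $L_I\Pi_I=i\Pi_I$, and $L_K$ interchanges the ranges of $\Pi_I$ and $\Pi_{-I}$ if $K\perp\CC_I$.

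For $\eta\in\partial\B$, the plane $\CC_I\eta$ and its orthogonal complement are invariant under $L_I$. The projection of $f(z_I)$ onto this plane is $F_{I,\eta}(z)_I\,\eta$, where
\begin{equation}\label{normal}
F_{I,\eta}(z):=\langle f(z_I),\eta\rangle+i\langle f(z_I),I\eta\rangle=(\cF(z),\eta)+i(\cF(z),I\eta).
\end{equation}
The function $F=F_{I,\eta}$ is holomorphic and $|F(z)|\le|f(z_I)|$. Applying the maximum principle to it, we see that a regular function with $|f|\le1$ either maps $\B$ into $\B$ or is a unimodular constant. Let $\top$ and $\perp$ denote the components in $\CC_I\eta$ and in its orthogonal complement. By \eqref{idem}, applied to each Taylor coefficient,
\begin{equation}\label{split}
\cF(z)\bar\eta=F(z)\pi_++\overline{F(\bar z)}\,\pi_-+\cF^\perp(z)\bar\eta,
\end{equation}
and the coefficients of the last term are orthogonal to $\CC_I$.

We shall use the classical theorem in the following form \cite{Abate,Sarason}.

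\begin{prop}\label{classical}
Let $F:\D\to\D$ be holomorphic, let $\zeta\in\partial\D$, and put $\beta_F(\zeta)=\liminf_{z\to\zeta}(1-|F(z)|)/(1-|z|)$. If $\beta=\beta_F(\zeta)$ is finite, then $\beta>0$, $F$ has a non-tangential limit $\omega=F(\zeta)\in\partial\D$, the functions
$$\frac{1-\bar\omega F(z)}{1-z\bar\zeta},\qquad\zeta\bar\omega F'(z),\qquad\frac{1-|F(z)|}{1-|z|}$$
have the non-tangential limit $\beta$ at $\zeta$, and
\begin{equation}\label{cJulia}
\frac{|\omega-F(z)|^2}{1-|F(z)|^2}\le\beta\,\frac{|\zeta-z|^2}{1-|z|^2},\qquad\forall\ z\in\D.
\end{equation}
Conversely, if \eqref{cJulia} holds for some $\omega\in\partial\D$ and some finite $\beta$, then $\beta_F(\zeta)\le\beta$ and $F(\zeta)=\omega$.
\end{prop}

Below, $m$ is normalized arc length on $\partial\D$, and $P(z,\tau)=(1-|z|^2)/|\tau-z|^2$ is the Poisson kernel.

\section{Proofs of Main Theorems}\label{Proofs}

The lower limit $\alpha(\xi)$ may be approached along points lying in different slices. Our first step is to show that it is nevertheless detected by a single holomorphic function on a single slice.

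\begin{lem}\label{oneslice}
Let $f$ be a regular self-mapping of $\B$ with $\alpha=\alpha(\xi)<\infty$, where $\xi=\zeta_I$. As $r\to1^-$, $f(r\xi)$ tends to a point $\eta\in\partial\B$ and $(1-|f(r\xi)|)/(1-r)$ tends to $\alpha$. The function $F=F_{I,\eta}$ satisfies $F(\zeta)=1$ and $\beta_F(\zeta)=\alpha$. In particular, $\alpha>0$.
\end{lem}

\begin{proof}
Take a sequence $q_n=(z_n)_{I_n}\to\xi$ realizing $\alpha$, with $\im z_n\ge0$. Then $z_n\to\zeta$. After passing to a subsequence, $f(q_n)\to\eta\in\partial\B$ and $I_n\to I_0$, where $I_0=I$ if $\xi\ne\pm1$. Put $\eta_n=f(q_n)/|f(q_n)|$ and $F_n=F_{I_n,\eta_n}$. Then $F_n$ maps $\D$ into $\D$ and $F_n(z_n)=|f(q_n)|$. By the Schwarz-Pick lemma,
$$\frac{\big|1-|f(q_n)|F_n(z)\big|^2}{1-|F_n(z)|^2}\le\frac{1-|f(q_n)|^2}{1-|q_n|^2}\,\frac{|1-z\bar z_n|^2}{1-|z|^2}.$$
Letting $n\to\infty$, we obtain \eqref{cJulia} for $F=F_{I_0,\eta}$, with $\omega=1$ and $\beta=\alpha$. Hence $F(\zeta)=1$ and $\beta_F(\zeta)\le\alpha$. As $\re F(r\zeta)=\langle f(r\xi),\eta\rangle$, it follows that $f(r\xi)\to\eta$. As $|F(r\zeta)|\le|f(r\xi)|$,
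$$\alpha\le\liminf_{r\to1^-}\frac{1-|f(r\xi)|}{1-r}\le\limsup_{r\to1^-}\frac{1-|f(r\xi)|}{1-r}\le\beta_F(\zeta)\le\alpha.$$
This proves the lemma when $I=I_0$. If $\xi=\pm1$, then $\re F_{I,\eta}(r\zeta)$ does not depend on $I$. Thus $(1-\re F_{I,\eta}(r\zeta))/(1-r)\to\alpha$ for every $I$, and Proposition \ref{classical} gives the assertion for every $I$.
\end{proof}

The second step controls the transversal part. It matters that we bound its whole stem, and not only its values on the slice near $\xi$. Put
$$\Delta(z)=(1-z\bar\zeta)(1-z\zeta)=z^2-2\re(\xi)z+1.$$

\begin{lem}\label{transversal}
In the situation of Lemma \ref{oneslice}, let $\xi\ne\pm1$. Then $|F|^2+|\cF^\perp|^2<1$ on $\D$, and $\cF^\perp/\Delta$ belongs to the $\A_\CC$-valued Hardy space $H^2$. As $z\to\zeta$ non-tangentially,
\begin{equation}\label{half}
\cF^\perp(z)=o(\delta^{1/2}),\qquad(\cF^\perp)'(z)=o(\delta^{-1/2}),\qquad\text{where }\delta=1-|z|.
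\end{equation}
\end{lem}

\begin{proof}
Reflect the Taylor coefficients of $f$ in the hyperplane orthogonal to $I\eta$. By \eqref{invariance}, this gives a self-mapping $\tilde f$ of $\B$. The reflection leaves $f^\perp$ unchanged and replaces $F(z)$ by $\overline{F(\bar z)}$. Therefore
$$|F(z)|^2+|f^\perp(z_I)|^2=|f(z_I)|^2<1,\qquad|F(z)|^2+|f^\perp(z_{-I})|^2=|\tilde f(z_{-I})|^2<1.$$
Averaging these inequalities and using \eqref{modulus}, we get the first assertion.

It follows that $|\cF^\perp|^2\le2(1-\re F)$ almost everywhere on $\partial\D$. Taking Poisson integrals at $r\zeta$ gives
$$\int\frac{|\cF^\perp(\tau)|^2}{|1-r\tau\bar\zeta|^2}\,dm(\tau)\le\frac{2(1-\re F(r\zeta))}{1-r^2},$$
and the right-hand side tends to $\alpha$. Hence $\cF^\perp/(1-z\bar\zeta)\in H^2$. Since $|\cF^\perp(\bar z)|=|\cF^\perp(z)|$, also $\cF^\perp/(1-z\zeta)\in H^2$, and partial fractions give $\cF^\perp/\Delta\in H^2$. Finally, a function in $H^2$ is $o(\delta^{-1/2})$ and its derivative is $o(\delta^{-3/2})$, while $\Delta(z)=O(\delta)$ non-tangentially. This yields \eqref{half}.
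\end{proof}

\begin{proof}[Proof of Theorem \ref{JC}]
We begin with a formula for $Q$ that holds for all $\xi,\eta\in\partial\B$. Let $F=F_{I,\eta}$ and $X=\cF^\perp(z)\bar\eta$. Since $X$ anticommutes with $I$, we have $X\pi_\pm=\pi_\mp X$. The stem of $(1-q\bar\xi)^{-\ast}$ is $\pi_+/(1-z\bar\zeta)+\pi_-/(1-z\zeta)$. By \eqref{split}, the stem of $Q$ is thus $\pi_+Y+\pi_-Z$, where
$$Y=\frac{1-F(z)}{1-z\bar\zeta}-\frac X{1-z\zeta},\qquad Z=\frac{1-\overline{F(\bar z)}}{1-z\zeta}-\frac X{1-z\bar\zeta}.$$
By \eqref{idem},
\begin{equation}\label{Q}
Q(z_J)=Y_I+O\big(|J-I|\,(|Y|+|Z|)\big).
\end{equation}

\emph{Each of {\rm(ii)--(iv)} implies {\rm(i)}.} By \eqref{Q}, the projection of $Q(r\xi)$ onto $\CC_I$ has modulus $|1-F(r\zeta)|/(1-r)$. So (ii) implies
$$1-\langle f(r\xi),\eta\rangle=O(1-r).$$
The same estimate follows from (iii), because $\frac d{dr}\langle f(r\xi),\eta\rangle=\langle f'(r\xi),\bar\xi\eta\rangle$. It gives (i), and shows in both cases that $\eta$ is the radial limit of $f$. Under (iv), $\frac d{dr}|f(r\xi)|$ is bounded near $r=1$, which again gives (i).

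From now on we assume (i), and take $\eta$ and $F$ from Lemma \ref{oneslice}. We write $\cF=A+iB$.

\emph{The case $\xi\neq\pm1$.} The identity
$$|z_J-\xi|^2=|z-\zeta|^2+\im z\,\im\zeta\,|J-I|^2$$
shows that every non-tangential approach is of the form \eqref{wide}, so it suffices to consider \eqref{wide}. Put $\delta=1-|z|$ and write
$$J-I=-\tfrac12|J-I|^2I+K,\qquad K\perp\CC_I,\quad|K|=o(\delta^{1/2}).$$
The stem $\cF$ is bounded, so $\cF'=O(1/\delta)$. Lemmas \ref{oneslice} and \ref{transversal} give $f(z_J)=f(z_I)+(J-I)B\to\eta$. They also give $Y\to\alpha$ and $Z=o(\delta^{-1/2})$, so that $Q(z_J)\to\alpha$ by \eqref{Q}.

Next, $f'(z_J)=f'(z_I)+(J-I)\partial_xB$. Both $|J-I|^2\partial_xB$ and $K\partial_xB^\perp$ tend to $0$, the latter by \eqref{half}. Hence
$$f'(z_J)=F'(z)_I\,\eta+(f^\perp)'(z_I)+K\,\partial_xB^\top+o(1).$$
The first term tends to $\alpha\bar\xi\eta$. The second and third are $o(\delta^{-1/2})$ and are orthogonal to $\CC_I\eta$. For the third, this is because $c\bar b\in\CC_I$ for all $b,c\in\CC_I\eta$, so that $\langle Kb,c\rangle=\langle K,c\bar b\rangle=0$. We have proved (ii), (iii) and (d).

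Let $S(z)$ be the component of $A\bar B$ orthogonal to $\CC_I$. Since $A^\top\overline{B^\top}\in\CC_I$, it is also the corresponding component of $A^\perp\bar B+A^\top\overline{B^\perp}$. By \eqref{half}, $S=o(\delta^{1/2})$ and its partial derivatives are $o(\delta^{-1/2})$. By \eqref{modulus},
$$|f(z_J)|^2-|F(z)|^2=|f^\perp(z_I)|^2-|J-I|^2\langle I,A\bar B\rangle+2\langle K,S\rangle.$$
Each term on the right is $o(\delta)$, which proves (c). The partial derivatives of each term in $x$ and $y$, with $J$ held fixed, are $o(1)$. The gradient of $|F|^2$ is $2F\overline{F'}$, which tends to $2\alpha\zeta$. Hence the component of $\nabla|f|^2(z_J)$ in $\CC_J$ tends to $2\alpha\xi$. For a unit vector $v\perp\CC_J$, \eqref{modulus} shows that the derivative of $|f|^2$ at $z_J$ along $v$ is $2\langle v,A\bar B\rangle/\im z$. This is $O(|J-I|+|S|)$ and tends to $0$. Thus $\nabla|f|\to\alpha\xi$.

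\emph{The case $\xi=\pm1$.} Now $z\to\zeta$ non-tangentially and $J$ is unrestricted. By Lemma \ref{oneslice}, $F_{J,\eta}'\to\alpha\bar\zeta$ for every fixed $J$. Using \eqref{normal} with $J$ and $-J$, we get $(\cF',\eta)\to\alpha\bar\zeta$ and $(\cF',J\eta)\to0$. The vectors $\eta$ and $J\eta$, $J\in\Sp$, span $\A$, so $\cF'\to\alpha\bar\zeta\eta$. By integration, $(\cF-\eta)/(z-\zeta)$ has the same limit. This proves (ii), (iii) and (d).

The derivative of $f$ at $z_J$ along $v$ is $vf'(z_J)$ if $v\in\CC_J$ or $z$ is real. If $v\perp\CC_J$ and $z$ is not real, it is $vB(z)/\im z$, and $B(z)/\im z$ is the mean of $\cF'$ over the segment from $\bar z$ to $z$. Hence the differential of $f$ tends to $v\mapsto\alpha\xi v\eta$, and $\nabla|f|\to\alpha\xi$. Integrating along the segment from $q$ to $\xi$, we find
$$1-|f(q)|=\alpha\langle\xi-q,\xi\rangle+o(|\xi-q|)=(\alpha+o(1))(1-|q|),$$
which is (c). Assertions (a), (b) and (e) have been obtained along the way.
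\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By \eqref{modulus},
$$d_r(J):=\frac{1-|f(r\zeta_J)|^2}{1-r^2}=s_r+\langle v_r,J\rangle,$$
where $v_r$ is imaginary, and $|v_r|<s_r$ because $d_r>0$. Suppose that $\alpha$ is finite at $\zeta_{I_1}$ and $\zeta_{I_2}$, with $I_1\ne I_2$. By Lemma \ref{oneslice}, the left-hand side of
$$d_r(I_1)+d_r(I_2)\ge(2-|I_1+I_2|)\,s_r$$
is bounded. Hence $d_r$ is uniformly bounded, and $\alpha$ is finite on $[\xi]$. Lemma \ref{oneslice} now gives $d_r(J)\to\alpha(\zeta_J)$ for all $J$, so that
$$\alpha(\zeta_J)=s+\langle v,J\rangle$$
with $s$ real and $v$ imaginary.

The same lemma shows that $\cF(r\zeta)$ tends to some $X=A+iB$ with $|X_J|=1$ for all $J$. By \eqref{modulus}, $|X|=1$ and $A\bar B$ is real, so $A$ and $B$ are linearly dependent. Thus $X=\omega c$ with $\omega\in\partial\D$ and $c\in\partial\B$, and $f(\zeta_J)=\omega_Jc$. Since $F_{J,c}=\omega F_{J,\omega_Jc}$, Lemma \ref{oneslice} gives the non-tangential limit
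$$F_{J,c}'=(\cF',c)+i(\cF',Jc)\longrightarrow\bar\zeta\omega\big(s+\langle v,J\rangle\big),\qquad\forall\ J\in\Sp.$$
Combining $J$ and $-J$, we get $(\cF',c)\to\bar\zeta\omega s$ and $(\cF',Jc)\to-i\bar\zeta\omega\langle vc,Jc\rangle$. Therefore $\cF'$ has the non-tangential limit
$$D=\bar\zeta\omega\,(sc-i\,vc)$$
at $\zeta$, and $f'$ has the non-tangential limit $f'(\xi)=D_I$ at $\xi$. Since $\pi_+f(\xi)=\omega\pi_+c$, the stem of the left quotient is
$$\pi_+\frac{\cF(z)-\omega c}{z-\zeta}+\pi_-\frac{\cF(z)-f(\xi)}{z-\bar\zeta}.$$
Both fractions converge, the first one to $D$. By \eqref{idem}, the left quotient also tends to $D_I$.

Write $v=\langle v,I\rangle I+v_0$, so that $v_0=(\im\zeta)\nabla\alpha(\xi)$ is orthogonal to $\CC_I$. As $L_{v_0}$ anticommutes with $L_I$,
$$\xi f'(\xi)=\omega_I\big(\alpha(\xi)c-I(v_0c)\big)=\alpha(\xi)\,\omega_Ic-I\big(v_0(\omega_{-I}c)\big).$$
This is \eqref{formula}. In particular, the first term in \eqref{twopoint} equals $|v_0|^2$.

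Finally, choose $J$ with $v=|v|J$ and put $F=F_{J,c}$. Since $\overline{F(\bar z)}=F_{-J,c}(z)$, we have $F(\zeta)=\omega$, $F(\bar\zeta)=\bar\omega$, $\beta_F(\zeta)=s+|v|$ and $\beta_F(\bar\zeta)=s-|v|$. Putting $z=r\bar\zeta$ in \eqref{cJulia} and letting $r\to1^-$, we obtain
$$\frac{|\omega-\bar\omega|^2}{|\zeta-\bar\zeta|^2}\le s^2-|v|^2=\alpha(\xi)\alpha(\bar\xi)-|v_0|^2,$$
which is \eqref{twopoint}. Equality occurs in Example \ref{Mobius} below.
\end{proof}

For parts (ii) and (iii) of Theorem \ref{sharp}, we need a way of completing a given transversal part to a self-mapping.

\begin{lem}\label{completion}
Let $\xi=\zeta_I\ne\pm1$, and let $g$ be a bounded regular function with stem $\cG$ and with coefficients orthogonal to $\CC_I$. Let $u:\partial\D\to[0,1/2]$ be measurable and not almost everywhere zero, and suppose that
$$\|L_{\cG(\tau)}\|^2\le u(\tau)u(\bar\tau)\quad\text{a.e.},\qquad\int\frac{u(\tau)}{|\tau-\zeta|^2}\,dm(\tau)<\infty.$$
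Then there is a regular self-mapping $f$ of $\B$ with $\alpha(\xi)<\infty$, $f(\xi)=1$, $f^\perp=g$ and
\begin{equation}\label{defect}
1-|f(z_I)|\le2\int P(z,\tau)u(\tau)\,dm(\tau),\qquad\forall\ z\in\D.
\end{equation}
\end{lem}

\begin{proof}
The outer function
$$F(z)=\exp\int\Big(\frac{\tau+z}{\tau-z}-\frac{\tau+\zeta}{\tau-\zeta}\Big)\log(1-u(\tau))\,dm(\tau)$$
maps $\D$ into $\D$ and has boundary modulus $1-u$. At $z=r\zeta$ the kernel has modulus at most $4(1-r)/|\tau-\zeta|^2$, so $F(r\zeta)=1+O(1-r)$.

Let $f$ have the stem $\cF(z)=F(z)\pi_++\overline{F(\bar z)}\pi_-+\cG(z)$, so that $F_{I,1}=F$. Write $L_{\cF(\tau)}$ in blocks with respect to $\Pi_I$ and $\Pi_{-I}$. Its norm is at most that of the matrix
$$\begin{pmatrix}1-u(\tau)&\sigma\\ \sigma&1-u(\bar\tau)\end{pmatrix},\qquad\sigma=\|L_{\cG(\tau)}\|,$$
which is at most $1$ because $\sigma^2\le u(\tau)u(\bar\tau)$. By the maximum principle and Lemma \ref{operator}, $|f|\le1$. Now $\langle f(r\xi),1\rangle=1+O(1-r)$ and $f\not\equiv1$. Hence $f$ maps $\B$ into $\B$, $\alpha(\xi)<\infty$ and $f(\xi)=1$. Finally, $1-|f(z_I)|\le-\log|F(z)|$ and $-\log(1-u)\le2u$, which gives \eqref{defect}.
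\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) The lacunary series
$$W(z)=\sum_{k\ge1}10^{-3k}z^{10^{4k}}$$
is H\"older continuous of order $3/4$ on $\overline\D$, as follows from $|z^n-w^n|\le\min\{2,n|z-w|\}$. On the circle $|z|=\exp(-10^{-4n})$ we have
\begin{equation}\label{lacunary}
|zW'(z)|\ge10^n\Big(\frac1e-\frac19-\sum_{j\ge1}10^je^{-10^{4j}}\Big)\ge\frac{10^n}4.
\end{equation}
Take orthogonal $e_1,e_2\in\Sp$, and let $p$ be the regular function with stem
$$\cP(z)=1+ze_1+W(z)e_2.$$
Put $\psi(X)=\log\|L_X\|$. Since $\|L_{\cP}\|\ge1$, the function $\psi\circ\cP$ is H\"older continuous on $\partial\D$, and it is invariant under $\tau\mapsto\bar\tau$. Let $U$ be the outer function with $\log|U|=\psi\circ\cP$ on $\partial\D$ and $U(0)>0$. It has real Taylor coefficients. By Privalov's theorem on conjugate functions, it is continuous and zero-free on $\overline\D$. Hence $\cF=\cP/U$ is the stem of a non-constant regular function $f$ that is continuous on $\overline\B$. As $\|L_\cF\|=1$ on $\partial\D$, $f$ maps $\B$ into $\B$.

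Fix $\zeta\in\partial\D$ with $\im\zeta>0$ and write $\cP(\zeta)=A+iB$. The vectors $A,B,e_2$ are linearly independent. In particular $\im(A\bar B)\ne0$, and we set
$$I=\frac{\im(A\bar B)}{|\im(A\bar B)|},\qquad\xi=\zeta_I.$$
By \eqref{modulus} and Lemma \ref{operator}(i), $\log|X_I|\le\psi(X)$ with equality at $X=\cP(\zeta)$, and both functions are smooth near that point. They therefore have the same real Taylor polynomial $\ell$ of degree one there. Consequently,
\begin{align*}
\psi(\cP(\tau))&=\ell(\cP(\tau))+O(|\tau-\zeta|^{3/2}),\qquad\tau\in\partial\D,\\
\log|p(r\xi)|&=\ell(\cP(r\zeta))+O((1-r)^{3/2}).
\end{align*}
The function $\ell\circ\cP$ is harmonic, and $P(r\zeta,\tau)\le8(1-r)/|\tau-\zeta|^2$. So the first estimate gives $\log|U(r\zeta)|=\ell(\cP(r\zeta))+O(1-r)$. Subtracting this from the second, we obtain $\log|f(r\xi)|=O(1-r)$. Hence $\alpha(\xi)<\infty$.

On the other hand, $U\cF'=e_1+W'e_2-(U'/U)\cP$, and so
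$$|U(z)|\,|f'(z_I)|\ge|W'(z)|\operatorname{dist}\big(e_2,\CC_I\,p(z_I)\big)-1.$$
Since $A\bar B\in\CC_I$, we have $A\in\CC_IB$. Thus $\CC_I\,p(\xi)=\CC_IB$ is the plane spanned by $A$ and $B$, which does not contain $e_2$. The distance therefore has a positive limit as $z\to\zeta$, and $f'(r\xi)$ is unbounded by \eqref{lacunary}.

On $\CC_I$ the left quotient equals $(z_I-\xi)^{-1}(f(z_I)-f(\xi))$. If it had a non-tangential limit, Cauchy's estimate would bound $f'(r\xi)$. This proves (i).

(ii) Necessity is contained in Lemma \ref{transversal}. For sufficiency we may assume that $\eta=1$. Indeed, multiplying all coefficients on the right by $\eta$ preserves self-mappings by \eqref{invariance}, carries $\CC_I$ onto $\CC_I\eta$, and turns $F_{I,1}$ into $F_{I,\eta}$. After scaling $g$, the function $\sigma(\tau)=\|L_{\cG(\tau)}\|$ is at most $1/2$. It satisfies $\sigma(\bar\tau)=\sigma(\tau)$ and $\sigma^2\le2|\cG|^2$. Lemma \ref{completion} now applies with $u=2\sigma^2$ on the upper half of $\partial\D$ and $u=1/2$ on the lower half.

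(iii) The function $\kappa(z)=\Delta(z)/(1-z^2)$ has real coefficients. It has positive real part on $\D$, because
$$\frac2{\kappa(z)}=\frac{1+z\bar\zeta}{1-z\bar\zeta}+\frac{1+z\zeta}{1-z\zeta}.$$
Starting from $\delta_0=1$, choose $0<\delta_k\le\delta_{k-1}/32$ so that $\varphi(r)\ge8^k$ for $r\ge r_k:=1-\delta_k$. Put
$$b_k=\frac{\delta_k^3\,\kappa^2}{(\delta_k+\kappa)^4},\qquad k\ge1.$$
Then $|b_k|\le\delta_k^3|\kappa|^2/(\delta_k^2+|\kappa|^2)^2\le\delta_k$. The only zeros of $\kappa$ are the simple zeros $\zeta$ and $\bar\zeta$, so with $C$ independent of $k$,
\begin{equation}\label{bumps}
\int\frac{|b_k|}{|\Delta|^2}\,dm\le C,\qquad\int|b_k|\,dm\le C\delta_k^2.
\end{equation}
Moreover, $\kappa(r\zeta)/(1-r)\to1$ and $|\arg b_k|\le6|\arg\kappa|$. Hence, for all large $n$,
\begin{equation}\label{positive}
\re b_k(r_n\zeta)\ge0\quad\text{for all }k,\qquad\re b_n(r_n\zeta)\ge\delta_n/17.
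\end{equation}
Fix $K\in\Sp$ with $K\perp I$, and set
$$G_1=\sum_{k\ge1}2^{-k}\delta_k^{-1/2}b_k,\qquad G_2=\sum_{k\ge1}2^kb_k.$$
Both functions are continuous on $\overline\D$ and vanish at $\zeta$. If $f(\xi)=1$ and $f^\perp$ has the stem $G_jK$, then $|f'(r\xi)|\ge|G_j'(r\zeta)|$.

By \eqref{bumps}, $\|b_k/\Delta\|_{H^2}^2\le C\delta_k$, so $G_1/\Delta\in H^2$. By (ii), a positive multiple of $G_1K$ is the stem of the transversal part of some $f_1$. If $\varphi(r)(1-r)^{1/2}|G_1'(r\zeta)|$ were bounded near $r=1$, integration would give $G_1(r_n\zeta)=O(8^{-n}\delta_n^{1/2})$. This contradicts \eqref{positive}, so $f_1$ is as required.

Next let $u=\sum2^{-k}|b_k|$ on the upper half of $\partial\D$ and $u=\sum8^k|b_k|$ on the lower half. Then $u\le1/3$, and $|G_2(\tau)|^2\le u(\tau)u(\bar\tau)$ by the Cauchy-Schwarz inequality. In view of \eqref{bumps}, Lemma \ref{completion} provides $f_2$ whose transversal part has the stem $G_2K$. By \eqref{positive}, $|G_2(r_n\zeta)|/(1-r_n)\to\infty$, so $f_2'(r\xi)$ is unbounded. For $r_n\le r<r_{n+1}$, \eqref{defect} and \eqref{bumps} give
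$$\frac{1-|f_2(r\bar\xi)|}{1-r}\le C'\sum_{k\ge1}8^k\min\Big\{1,\frac{\delta_k^2}{(1-r)^2}\Big\}=O(8^n)=O(\varphi(r)).$$
The estimate extends to all $p\in[\xi]$, because the positive affine function $p\mapsto1-|f_2(rp)|^2$ is at most the sum of its values at $\xi$ and $\bar\xi$.
\end{proof}

We close this section with a remark on the approach regions and an example.

\begin{rem}
In \eqref{wide}, $o(1-|z|)$ cannot be replaced by $O(1-|z|)$. For $f(q)=(1+q\bar\xi)/2$ we have
$$\frac{1-|f(q)|^2}{1-|q|^2}=\frac12+\frac{|q-\xi|^2}{4(1-|q|^2)}.$$
Thus $\alpha(\xi)=1/2$, whereas along $q=r\zeta_J$ with $|J-I|^2=1-r$ the limit is $1/2+(\im\zeta)^2/8$.
\end{rem}

\begin{ex}\label{Mobius}
Let $e_1,e_2\in\Sp$ be orthogonal, and consider the mapping
$$f(q)=(1+qe_1/2)^{-\ast}\ast(q-e_1/2)$$
of \cite[Example 1]{RW}. On $\CC_{e_1}$ it is a disc automorphism fixing $e_1$ and $-e_1$, with derivatives $3$ and $1/3$ there. Hence $f(J)=J$ and $\alpha(J)=\frac53+\frac43\langle e_1,J\rangle$ for all $J\in\Sp$. At $\xi=e_2$, formula \eqref{formula} gives $f'(e_2)=\frac13(5+4e_1e_2)$, which is the non-real value found by Ren and Wang. Both sides of \eqref{twopoint} equal $25/9$.
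\end{ex}

\section{Julia lemma and boundary Schwarz lemma}\label{SchwarzSection}

In this section we use two classical facts about holomorphic matrix functions on $\D$; see \cite{DFK}.

\begin{prop}\label{matrix}
\begin{enumerate}
\item[(i)] If $M$ is holomorphic and $\|M\|\le1$ on $\D$, then the kernel $(1-M(z)M(w)^*)/(1-z\bar w)$ is positive semidefinite.
\item[(ii)] {\rm(Carath\'eodory-Toeplitz)} Let $\Gamma_0=\Gamma_0^*,\Gamma_1,\dots,\Gamma_N$ be square matrices, and put $\Gamma_{-n}=\Gamma_n^*$. They can be continued to a holomorphic function $\Gamma_0+2\sum_{n\ge1}z^n\Gamma_n$ with nonnegative real part on $\D$ if and only if $(\Gamma_{j-k})_{j,k=0}^N\ge0$.
\end{enumerate}
\end{prop}

Let $f$ be a regular self-mapping of $\B$ and put $M(z)=L_{\cF(z)\bar\eta}$. By \eqref{invariance} and Lemma \ref{operator}, $\|M\|<1$, the function $\Phi_\eta=2(1-f\ast\bar\eta)^{-\ast}-1$ is regular on $\B$, and left multiplication by its stem is $2(1-M)^{-1}-1$. The real part of this operator is
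\begin{equation}\label{Cayley}
\Lambda(z)=(1-M(z))^{-1}\big(1-M(z)M(z)^*\big)(1-M(z)^*)^{-1}>0.
\end{equation}
Conversely, let $\Psi$ be regular with $\re\Psi>0$ on $\B$. Lemma \ref{operator} and the same identity show that $f\ast\bar\eta=1-2(1+\Psi)^{-\ast}$ defines a regular self-mapping $f$ of $\B$ with $\Phi_\eta=\Psi$.

The following proof uses Sarason's idea \cite{Sarason} of deriving Julia's inequality from the Cauchy-Schwarz inequality.

\begin{proof}[Proof of Theorem \ref{Julia}]
Let $F=F_{I,\eta}$, and let $e$ be any unit vector in the range of $\Pi_I$. By \eqref{split}, $\Pi_IM\Pi_I=F\,\Pi_I$, so that
\begin{equation}\label{compress}
\Pi_IM(z)^*e=\overline{F(z)}\,e,\qquad|F(z)|\le|M(z)^*e|\le1.
\end{equation}
By \eqref{idem} and Lemma \ref{operator}(ii), the inequality $\re\Phi_\eta\ge t\re C_\xi$ is equivalent to
\begin{equation}\label{opJulia}
\Lambda(z)\ge t\big(P(z,\zeta)\Pi_I+P(z,\bar\zeta)\Pi_{-I}\big),\qquad\forall\ z\in\D.
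\end{equation}

Assume \eqref{opJulia}, and test it on the vector $(1-M(z)^*)e$. By \eqref{Cayley} and \eqref{compress},
$$tP(z,\zeta)|1-F(z)|^2\le1-|M(z)^*e|^2\le1-|F(z)|^2.$$
By Proposition \ref{classical}, $F(\zeta)=1$ and $\beta_F(\zeta)\le1/t$. Hence $\alpha(\xi)\le1/t$ and $f(\xi)=\eta$.

Conversely, assume that $\alpha(\xi)\le1/t$ and $f(\xi)=\eta$. By Lemma \ref{oneslice} and \eqref{compress},
$$M(r\zeta)^*e\to e,\qquad\limsup_{r\to1^-}\frac{1-|M(r\zeta)^*e|^2}{1-r^2}\le\frac1t.$$
Apply the Cauchy-Schwarz inequality to the kernel of Proposition \ref{matrix}(i) at the points $z$ and $r\zeta$, and let $r\to1^-$. For every $X\in\A_\CC$ we get
$$tP(z,\zeta)\,\big|\big((1-M(z))e,X\big)\big|^2\le\big((1-M(z)M(z)^*)X,X\big).$$
With $Y=(1-M(z)^*)X$, this reads $tP(z,\zeta)|(e,Y)|^2\le(\Lambda(z)Y,Y)$. Taking the supremum over $e$ gives
\begin{equation}\label{oneatom}
\Lambda(z)\ge tP(z,\zeta)\Pi_I.
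\end{equation}
If $\xi=\pm1$, this holds for every $I$. Since $\Pi_I\Lambda(z)\Pi_I=\re\Phi_\eta(z_I)\,\Pi_I$, we obtain $\re\Phi_\eta(z_I)\ge tP(z,\zeta)=t\re C_\xi(z_I)$.

If $\xi\ne\pm1$, we conjugate \eqref{oneatom} entrywise in a real basis and replace $z$ by $\bar z$. This gives $\Lambda(z)\ge tP(z,\bar\zeta)\Pi_{-I}$. For each fixed $Y$, the Herglotz measure of the nonnegative harmonic function $(\Lambda(z)Y,Y)$ therefore has mass at least $t|\Pi_IY|^2$ at $\zeta$ and at least $t|\Pi_{-I}Y|^2$ at $\bar\zeta$. These two points are distinct, so \eqref{opJulia} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Schwarz}]
For $t>0$, let $\Gamma_n$ be left multiplication by $\gamma_n-t\bar\xi^{\,n}$, $|n|\le N$. We have $\langle\bar\xi^{\,j-k}x_k,x_j\rangle=\langle\xi^kx_k,\xi^jx_j\rangle$. Hence, by \eqref{toeplitz}, the real symmetric matrix $(\Gamma_{j-k})_{j,k=0}^N$ is nonnegative if and only if $\alpha_N\le1/t$. For $t=1/\alpha(\xi)$ it is nonnegative by \eqref{opJulia} and Proposition \ref{matrix}(ii). Thus $\alpha_N\le\alpha(\xi)$. It is clear from \eqref{toeplitz} that $\alpha_N$ is positive and nondecreasing.

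Now take $t=1/\alpha_N$. Proposition \ref{matrix}(ii) continues $\Gamma_0,\dots,\Gamma_N$ to a function $\Theta(z)=\Gamma_0+2\sum_{n\ge1}z^n\Gamma_n$ with $\re\Theta\ge0$. Replacing $\Theta(z)$ by its average with $\overline{\Theta(\bar z)}$, we may assume that all $\Gamma_n$ are real. Let $d=\dim_{\mathbb R}\A$, and define $h_n\in\A$ by
$$\langle h_n,a\rangle=\frac1d\tr(\Gamma_nL_{\bar a}),\qquad\forall\ a\in\A.$$
By \eqref{algebra}, $\tr(L_bL_{\bar a})=d\langle a,b\rangle$, so $h_n=\gamma_n-t\bar\xi^{\,n}$ for $0\le n\le N$. The regular function $h(q)=h_0+2\sum_{n\ge1}q^nh_n$ satisfies, by \eqref{normal},
$$\re h(z_J)=\frac2d\re\tr\big(\Theta(z)\Pi_J\big)\ge0.$$
Therefore
$$\Psi_N=\im\Phi_\eta(0)+h+tC_\xi$$
agrees with $\Phi_\eta$ up to order $N$ at $0$, and $\re\Psi_N\ge t\re C_\xi>0$. Let $f_N$ be the self-mapping defined by $f_N\ast\bar\eta=1-2(1+\Psi_N)^{-\ast}$. It agrees with $f$ up to order $N$ at $0$. By Theorem \ref{Julia}, $f_N(\xi)=\eta$ and $\alpha_{f_N}(\xi)\le\alpha_N$. The first part of the proof, applied to $f_N$, gives the reverse inequality.

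Finally, by Proposition \ref{matrix}(ii), the Taylor coefficients of $\Psi_N$ of positive order have modulus at most $2\gamma_0$. Hence $\Psi_N\to\Phi_\eta$ on $\B$, and so $\re\Phi_\eta\ge(\lim\alpha_N)^{-1}\re C_\xi$. Theorem \ref{Julia} gives $\alpha(\xi)\le\lim\alpha_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
For real $x$ we have $\Phi_\eta(x)=2(1-a-xb)^{-1}-1+O(x^2)$. This gives $\gamma_0$ and $\gamma_1$, and $\alpha_0=1/\gamma_0$ is immediate from \eqref{toeplitz}. For $N=1$, the matrix in the preceding proof is nonnegative if and only if $|\gamma_1-t\bar\xi|\le\gamma_0-t$, that is,
$$t\le\gamma_0\qquad\text{and}\qquad2t\big(\gamma_0-\re(\xi\gamma_1)\big)\le\gamma_0^2-|\gamma_1|^2.$$
The hypothesis $|f'(0)|<1-|f(0)|^2$ means that $|\gamma_1|<\gamma_0$. The second condition then implies the first, which yields the value of $\alpha_1$. The remaining inequalities follow from $|\re(\xi\gamma_1)|\le|\gamma_1|=|f'(0)|/|\eta-f(0)|^2$.
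\end{proof}

\end{document}
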